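\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\chan}{\mathcal E}
\newcommand{\Hil}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathbb F}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\one}{{\bf 1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\begin{document}

\title[Stability of quantum error correction]{Stability of quantum error
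correction on infinite-dimensional Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A von Neumann algebra is exactly correctable for a channel with elements
$E_i$ if and only if it commutes with the operators $E_i^\dagger E_j$. We show
that this criterion is stable under approximation precisely when the algebra is
hyperfinite. For a hyperfinite algebra, the optimal correction error is at most
four times the completely bounded size of the commutators. For every other
algebra there are channels, with finitely many elements, for which the
commutators tend to zero and the correction error does not. After a finite gauge
subsystem is adjoined, the error can be made arbitrarily close to its largest
possible value, although each sharp observable is almost perfectly correctable
on its own. We also prove that an arbitrary algebra which is $\eps$-private for
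the complementary channel is $4\eps$-correctable, where the known bound was
$2\sqrt\eps$.
\end{abstract}

\maketitle

\section{Introduction}

The usefulness of the Knill--Laflamme condition \cite{KL} lies in the fact that
it can be checked without searching for a correction procedure. B\'eny, Kempf and
Kribs extended the condition to algebras of observables \cite{BKK07}, and then to
arbitrary von Neumann algebras on infinite-dimensional spaces \cite{BKK}. Their
theorem says that an algebra is correctable exactly when it commutes with the
products $E_i^\dagger E_j$ of the channel elements. In particular, sharp
observables that can be corrected one at a time can all be corrected by a single
channel. The theorem holds equally for algebras of every type. Noise models,
however, are known only to finite precision, so one needs to know what remains
true when the commutators are merely small.

Here we answer this question for every von Neumann algebra on a separable
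Hilbert space. If the algebra is hyperfinite, the optimal correction error is
bounded by four times the size of the commutators. If it is not hyperfinite, no
bound tending to zero exists, and the failure can be as large as the norm allows
(Theorem~\ref{thm:main} and Corollary~\ref{cor:equiv}). In the same way,
approximate correctability of the individual sharp observables implies their
simultaneous approximate correctability if and only if the algebra is
hyperfinite. The approximate theory therefore detects a property of the code
that the exact theory does not see.

The closest earlier results are the following. Building on the
information--disturbance theorem of Kretschmann, Schlingemann and Werner
\cite{KSW1,KSW2}, B\'eny \cite{Beny} proved in finite dimensions that commutators
of size $\kappa$ allow correction with error $2\sqrt\kappa$. B\'eny and Oreshkov
\cite{BO} gave conditions in terms of fidelity. Crann, Kribs, Levene and Todorov
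\cite{CKLT} treated arbitrary von Neumann algebras. They obtained error
$2\sqrt\eps$ under the hypothesis of $\eps$-privacy, which asks for the
\emph{existence} of an exactly private channel within $\eps$ of the complementary
channel. We improve their bound to $4\eps$, and we show that their hypothesis
follows from a commutator condition only for hyperfinite algebras. When the whole
code space is to be protected, the square root can already be removed using
Picozzi's identification of the optimal diamond-norm error with the optimal
infidelity \cite{Picozzi}. Hyperfiniteness also appears as a hypothesis in
recovery theorems for asymptotic holographic codes \cite{FL,CK}, which use a
different notion of approximation.

Our counterexamples use free groups. It is not enough to treat free group
factors, because Jiang and Wu \cite{JW} have shown that a nonhyperfinite factor
need not contain one, even after amplification. Free group factors do embed when
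an auxiliary algebra is allowed \cite{BV,Ulam}. In a similar spirit we construct
a completely positive map from the reduced free group algebra. We then replace
that algebra by a finite-dimensional environment.

Section~\ref{sec:back} fixes the measures of error. Section~\ref{sec:pos}
contains the positive results. The main theorem is stated and proved in
Section~\ref{sec:main}. Examples of type I and type II follow, and we end with an
outlook.

\section{Background}\label{sec:back}

\subsection{Exact correction}

The input and output spaces of channels are separable, and von Neumann algebras
contain the identity. We abbreviate ``unital completely positive'' to ucp. The
algebra of $n\times n$ matrices is $M_n$, and $\tr$ is its \emph{normalized}
trace.

Let $\chan(\rho)=\sum_iE_i\rho E_i^\dagger$ be a channel from $\Hil_1$ to
$\Hil_2$, with a fixed family of elements. Any encoding is regarded as part of
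$\chan$. The isometry $V=\sum_iE_i\otimes\ket i$ maps $\Hil_1$ into
$\Hil_2\otimes\K$, where $\K$ is the environment. It defines the dual channel and
the \emph{complementary map}
\[
\chan^*(A)=V^\dagger(A\otimes\one)V,\qquad \Psi(B)=V^\dagger(\one\otimes B)V .
\]
Thus $\Psi(\ket i\bra j)=E_i^\dagger E_j$. Conversely, by Stinespring's theorem,
every ucp map $M_K\to\B(\Hil_1)$ is the complementary map of a channel with $K$
elements.

\begin{thm}[\cite{BKK}]\label{thm:exact}
Let $\A\subseteq\B(\Hil_1)$ be a von Neumann algebra. There is a channel $\R$ with
$\chan^*(\R^*(A))=A$ for all $A\in\A$ if and only if $[A,E_i^\dagger E_j]=0$ for
all $A\in\A$ and all $i,j$.
\end{thm}

\subsection{Measures of error}

We use the completely bounded norm $\|\cdot\|_\cb$, which is the Heisenberg
picture form of the diamond norm.

\begin{dfn}
The \emph{correction error} of $\A$ for $\chan$ is
\[
\delta(\A,\chan)=\inf_{\R}\big\|(\chan^*\circ\R^*-\id)|_{\A}\big\|_\cb\in[0,2],
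\]
where $\R$ runs over the channels from $\Hil_2$ to $\Hil_1$. The \emph{sharp
correction error} $\delta_\sharp(\A,\chan)$ is the supremum of
$\delta(\mathcal C,\chan)$ over the commutative von Neumann subalgebras
$\mathcal C\subseteq\A$.
\end{dfn}

Each such $\mathcal C$ is generated by one self-adjoint operator. So
$\delta_\sharp$ is the worst error for a sharp observable, when the correction
channel may depend on the observable.

\begin{dfn}
The \emph{commutator defect} of $\A$ for $\chan$ is
\[
\kappa(\A,\chan)=\sup_{A\in\A,\ \|A\|\le1}\big\|[A,\Psi(\cdot)]\big\|_\cb
=\sup\Big\|\sum_{ij}[A,E_i^\dagger E_j]\otimes B_{ij}\Big\| ,
\]
where the last supremum is over contractions $A\in\A$ and finite block matrices
$(B_{ij})$ of norm at most one. We also put
\begin{align*}
\nu(\A,\chan)&=\inf\{\|\Psi-T\|_\cb\;:\;T:\B(\K)\to\A'\text{ linear}\},\\
\mu(\A,\chan)&=\inf\{\|\Psi-\Phi\|_\cb\;:\;\Phi:\B(\K)\to\A'\text{ ucp}\}.
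\end{align*}
\end{dfn}

We omit the arguments when they are clear. The triangle inequality gives
\begin{equation}\label{eq:chain}
\kappa\le2\nu\le2\mu .
\end{equation}
If $\nu$ is small, each $E_i^\dagger E_j$ is an element of the commutant plus a
remainder, and the remainders are jointly small. This is a strong form of the
approximate Knill--Laflamme condition. An algebra that is $\eps$-private for
$\Psi$ in the sense of \cite{CKLT} has $\mu<\eps$.

\subsection{Hyperfinite algebras}

A von Neumann algebra is \emph{hyperfinite} if it is generated by an increasing
sequence of finite-dimensional subalgebras. It is \emph{injective} if it is the
range of a ucp projection on $\B(\Hil)$, not necessarily normal. On separable
spaces these properties are equivalent, by Connes' theorem. Injectivity holds for
commutative algebras and is preserved by commutants, increasing unions and
crossed products by $\mathbb R$. See \cite{Connes} and
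\cite[Chapters XV--XVI]{Tak}.

\section{Approximately Correctable Observables}\label{sec:pos}

\subsection{Private and correctable algebras}

We begin by comparing the dilations of two nearby maps. Part (b) of the next
lemma is the continuity theorem of \cite{KSW2}. Part (a) controls the whole
overlap operator and not only its real part, and this is what removes the square
root.

\begin{lem}\label{lem:dil}
Let $\Phi_r=V_r^\dagger\rho_r(\cdot)V_r$, $r=1,2$, be Stinespring dilations of two
ucp maps from a unital C$^*$-algebra into $\B(\Hil)$, and let
$\eps=\|\Phi_1-\Phi_2\|_\cb$. Each of the following holds for some contraction $C$
satisfying $C\rho_1(\cdot)=\rho_2(\cdot)C$:
\[
\text{\rm(a)}\quad\|V_2^\dagger CV_1-\one\|\le\eps;\qquad\qquad
\text{\rm(b)}\quad\re V_2^\dagger CV_1\ge(1-\eps/2)\one .
\]
\end{lem}

\begin{proof}
(a) By Wittstock's decomposition theorem \cite[Theorem 8.5]{Paulsen}, there is a
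completely positive $\Theta$ with $\|\Theta(\one)\|\le\eps$ such that both maps
$\Theta\pm(\Phi_1-\Phi_2)$ are completely positive. Let $Z^\dagger\rho(\cdot)Z$ be
the minimal dilation of $\Phi=\frac12(\Phi_1+\Phi_2+\Theta)$. The maps
$\Phi-\Phi_r$ are completely positive and equal $\Theta(\one)/2$ at the identity.
Arveson's Radon--Nikodym theorem \cite[Theorem 1.4.2]{Arv} gives operators
$0\le D_r\le\one$ commuting with $\rho$ such that
\[
\Phi_r=Z^\dagger(\one-D_r)\rho(\cdot)Z,\qquad
\|D_rZ\|^2\le\|Z^\dagger D_rZ\|\le\eps/2 .
\]
Since $(\one-D_r)^2\le\one-D_r$, the rule
$\rho_r(B)V_r\xi\mapsto\rho(B)(\one-D_r)Z\xi$ defines a contraction $C_r$, which we
set equal to zero on the orthogonal complement of these vectors. It intertwines
$\rho_r$ and $\rho$. For $C=C_2^\dagger C_1$ we get
\[
V_2^\dagger CV_1=Z^\dagger(\one-D_2)(\one-D_1)Z
=\one-Z^\dagger D_2Z+Z^\dagger D_2D_1Z .
\]
Each of the last two terms has norm at most $\eps/2$.

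(b) By \cite[Theorem 1]{KSW2}, the two maps have dilations $V_1',V_2'$ into a
common representation with $\|V_1'-V_2'\|^2\le\eps$. Uniqueness of the minimal
dilation gives intertwining partial isometries $C_r$ with $C_rV_r=V_r'$. Take
$C=C_2^\dagger C_1$ and use $2-2\re V_2'^\dagger V_1'=|V_1'-V_2'|^2$.
\end{proof}

\begin{thm}\label{thm:priv}
For every von Neumann algebra and every channel,
\[
\delta\le4\mu\qquad\text{and}\qquad\mu^2\le\delta(4-\delta).
\]
\end{thm}

\begin{proof}
Let $\Phi:\B(\K)\to\A'$ be ucp, let $\eps=\|\Psi-\Phi\|_\cb$, and let
$\Phi=X^\dagger\rho(\cdot)X$ be its minimal dilation. By commutant lifting
\cite[Theorem 1.3.1]{Arv}, there is a normal unital representation $\pi$ of $\A$
that commutes with $\rho$ and satisfies $\pi(A)X=XA$. Lemma~\ref{lem:dil}(a) gives a
contraction $C$ with $C(\one\otimes B)=\rho(B)C$ such that $Y=X^\dagger CV$
satisfies $\|Y-\one\|\le\eps$.

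The operator $C^\dagger\pi(A)C$ commutes with $\one\otimes\B(\K)$, so it has the
form $R_0(A)\otimes\one$. Choose a normal state $\varphi$ on $\A$ and put
\[
R(A)=R_0(A)+\varphi(A)(\one-R_0(\one)).
\]
This is a normal ucp map from $\A$ to $\B(\Hil_2)$. Every such map has the form
$W^\dagger(A\otimes\one)W$ with $W$ an isometry \cite[Theorem IV.5.5]{Tak}. Hence
$R$ is the restriction to $\A$ of the dual of a channel.

The projection $XX^\dagger$ commutes with $\pi(\A)$, and
$XX^\dagger\pi(A)=XAX^\dagger$. It follows that
\[
\chan^*(R(A))=Y^\dagger AY+\Lambda(A)
\]
with $\Lambda$ completely positive. Since the left side is unital,
$\|\Lambda\|_\cb=\|\one-Y^\dagger Y\|\le2\eps$. Also
$\|Y^\dagger(\cdot)Y-\id\|_\cb\le2\eps$. This proves $\delta\le4\mu$.

For the second inequality, let $\R^*(A)=W^\dagger(A\otimes\one)W$ be a correction
with error $d$, where $W:\Hil_2\to\Hil_1\otimes\mathcal L$. The isometry
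$\widetilde V=(W\otimes\one)V$ dilates $\chan^*\circ\R^*$. Apply
Lemma~\ref{lem:dil}(b) to the inclusion of $\A$ in $\B(\Hil_1)$ and to this map. We
obtain a contraction $X:\Hil_1\to\Hil_1\otimes\mathcal L\otimes\K$ with
\[
XA=(A\otimes\one\otimes\one)X\quad(A\in\A),\qquad
\re\widetilde V^\dagger X\ge(1-d/2)\one .
\]
Adjoin a new basis vector $\ket*$ to $\mathcal L$, fix a unit vector $\ket0\in\K$,
and add $(\one-X^\dagger X)^{1/2}\otimes\ket*\otimes\ket0$ to $X$. This preserves
both properties and makes $X$ an isometry. Then
$\Phi(B)=X^\dagger(\one\otimes\one\otimes B)X$ is ucp with values in $\A'$, while
$\Psi(B)=\widetilde V^\dagger(\one\otimes\one\otimes B)\widetilde V$.

For a unit vector $\xi\in\Hil_1\otimes\mathbb C^n$, the vectors $(X\otimes\one)\xi$
and $(\widetilde V\otimes\one)\xi$ have overlap at least $1-d/2$. The corresponding
pure states differ in trace norm by at most
$2\sqrt{1-(1-d/2)^2}=\sqrt{d(4-d)}$. The completely bounded norm of the
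self-adjoint map $\Psi-\Phi$ can be computed on self-adjoint matrices, so it obeys
the same bound. Now let $d\to\delta$.
\end{proof}

When the commutators vanish we may take $\Phi=\Psi$, and the first half of the
proof gives the exact correction of Theorem~\ref{thm:exact}.

\subsection{Sharp observables and hyperfinite algebras}

Suppose that $\A$ is generated by increasing finite-dimensional subalgebras
$\A_n$. As in \cite{Beny}, average over the unitary group of $\A_n$:
\[
\Phi_n(B)=\int U^\dagger\Psi(B)U\,dU .
\]
The map $\Phi_n$ is ucp, takes values in $\A_n'$, and satisfies
$\|\Phi_n-\Psi\|_\cb\le\kappa$. A cluster point for the topology of pointwise
weak-$*$ convergence is ucp, takes values in $\A'$, and satisfies the same bound.
Hence $\mu\le\kappa$. Combining this with Theorem~\ref{thm:priv} and
Eq.~\eqref{eq:chain} gives the following.

\begin{prop}\label{prop:hyp}
If $\A$ is hyperfinite, then $\kappa^2/16\le\delta\le4\kappa$ for every channel.
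\end{prop}

Now let $\A$ be arbitrary. By the Russo--Dye theorem, the supremum defining
$\kappa$ may be restricted to unitaries, and each unitary lies in a commutative
subalgebra. So $\kappa(\A,\chan)$ is the supremum of $\kappa(\mathcal C,\chan)$
over commutative $\mathcal C\subseteq\A$. Proposition~\ref{prop:hyp} applies to each
of these subalgebras.

\begin{cor}\label{cor:sharp}
For every von Neumann algebra and every channel,
$\kappa^2/16\le\delta_\sharp\le4\kappa$. Moreover
$\delta(\A_0,\chan)\le4\kappa(\A,\chan)$ for every hyperfinite subalgebra
$\A_0\subseteq\A$.
\end{cor}

The commutator defect thus always measures how well sharp observables can be
corrected one at a time. It remains to decide when they can be corrected
together.

\section{Simultaneous Correction and Hyperfiniteness}\label{sec:main}

Replacing $\A$ on $\Hil$ by $\A\otimes\one$ on $\Hil\otimes\mathbb C^m$ amounts to
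adjoining a \emph{gauge subsystem}, whose state need not be restored.

\begin{thm}\label{thm:main}
Let $\A$ be a von Neumann algebra on a separable Hilbert space $\Hil$.
\begin{enumerate}
\item[(i)] If $\A$ is hyperfinite, then $\delta\le4\kappa\le16\sqrt{\delta_\sharp}$
for every channel with input space $\Hil$.
\item[(ii)] If $\A$ is not hyperfinite, then for each $\eta>0$ there is an integer
$m$ with the following property. For every $\eps>0$ there is a channel $\chan$,
with input space $\Hil\otimes\mathbb C^m$ and finitely many elements, such that
\[
\nu(\A\otimes\one,\chan)\le\eps\qquad\text{and}\qquad
\delta(\A\otimes\one,\chan)\ge2-\eta .
\]
If $\A'$ is properly infinite, one can take $m=1$.
\end{enumerate}
\end{thm}

In case (ii) we have $\kappa\le2\eps$, and every hyperfinite subalgebra has
correction error at most $8\eps$. The algebra as a whole is nevertheless corrected
almost as badly as if the output were discarded.

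Part (i) was proved in Section~\ref{sec:pos}. The plan for part (ii) is as
follows. We find $k$ very incompatible sharp measurements in the commutant. We ask
the environment to produce, for each of them, a sparse list containing its
outcome. An environment described by a free group algebra can do this while
coupling only to the commutant. A finite environment can imitate it if a small
coupling to other operators is allowed. Without that small coupling, a suitably
chosen finite environment fails almost always.

\subsection{Incompatible measurements}

Write $\bar x$ for the operator conjugate to $x$, acting on the conjugate Hilbert
space. We use two results of Haagerup \cite[Lemmas 2.2 and 2.4]{Haa85}. First, a
finite noninjective von Neumann algebra has a nonzero central summand containing
unitaries $u_1,\dots,u_n$ with $\|\sum_xu_x\otimes\bar u_x\|<n$. Second, for any
finite families of operators,
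\begin{equation}\label{eq:cs}
\Big\|\sum_xa_x\otimes\bar b_x\Big\|^2\le
\Big\|\sum_xa_x\otimes\bar a_x\Big\|\,\Big\|\sum_xb_x\otimes\bar b_x\Big\| .
\end{equation}
We call $\N_0$ a \emph{retract} of $\N$ if there are ucp maps $\alpha:\N_0\to\N$
and $\beta:\N\to\N_0$, not necessarily normal, with $\beta\circ\alpha=\id$. This
relation is transitive. A nonzero corner $e\N e$ is a retract, through
$\alpha(x)=x+\varphi(x)(\one-e)$ and $\beta(y)=eye$, where $\varphi$ is any state.

\begin{lem}\label{lem:meas}
A noninjective von Neumann algebra $\N$ with separable predual has a retract
$\N_0$, with a faithful normal tracial state, such that the following holds. For
all $k\ge2$ and $\gamma>0$ there are an integer $m$ and projections
$P_{i,t}\in M_m(\N_0)$, for $1\le i\le k$ and $1\le t\le m$, such that
$\sum_tP_{i,t}=\one$ for each $i$, and the projections
\[
\Pi_i=\sum_tP_{i,t}\otimes\bar P_{i,t}
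\]
satisfy $\|\Pi_i\Pi_j\|\le\gamma$ whenever $i\ne j$.
\end{lem}

\begin{proof}
The first step is a standard reduction. Either the semifinite summand or the type
III summand of $\N$ is noninjective. A type III algebra is the crossed product of
a semifinite algebra by $\mathbb R$ \cite[Chapter XII]{Tak}. If the crossed
product is noninjective, so is the semifinite algebra. The latter is the fixed
point algebra of the dual action, and averaging with an invariant mean shows that
it is a retract. A noninjective semifinite algebra has a noninjective finite
corner, since injectivity passes to increasing unions.

Haagerup's result therefore gives a finite retract $\N_0$ containing unitaries
with $\|n^{-1}\sum_xu_x\otimes\bar u_x\|<1$. As its predual is separable, $\N_0$
has a faithful normal tracial state. Replacing the $u_x$ by all their products of
a fixed large length, we may assume that this norm is at most $\sqrt\gamma$. Index
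the unitaries by $\mathbb Z_n$. By Eq.~\eqref{eq:cs}, the operators
$y_r=n^{-1}\sum_xu_x\otimes\bar u_{x+r}$ satisfy $\|y_r\|\le\sqrt\gamma$.

Let $m=n^k$ and identify $\mathbb C^m$ with $\ell^2(\mathbb Z_n^k)$. Let
$F_1,\dots,F_m$ be the rank-one projections onto the Fourier basis, and set
\[
v_i=\sum_{a\in\mathbb Z_n^k}u_{a_i}\otimes\ket a\bra a,\qquad
P_{i,t}=v_i(\one\otimes F_t)v_i^\dagger .
\]
The operator $\sum_tF_t\otimes\bar F_t$ projects onto the span of the orthonormal
vectors $m^{-1/2}\sum_a\ket a\otimes\ket{a+c}$, where $c\in\mathbb Z_n^k$. The
number $\|\Pi_i\Pi_j\|$ is the norm of the compression of
$v_i^\dagger v_j\otimes\overline{v_i^\dagger v_j}$ by this projection. The
compression is block diagonal in $c$. For $i\neq j$ its blocks are
\[
\frac1m\sum_au_{a_i}^\dagger u_{a_j}\otimes
\overline{u_{a_i+c_i}^\dagger u_{a_j+c_j}}=y_{c_i}^\dagger y_{c_j},
\]
which have norm at most $\gamma$.
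\end{proof}

\subsection{A free environment}

Fix $k\ge2$ and $p\in(0,1)$, and apply Lemma~\ref{lem:meas} with $\gamma=p/(2k)$.
Put $\M=M_m(\N_0)$ and let $\tau$ be its tracial state. On the unit circle
$\mathbb T$ with normalized Lebesgue measure, choose pairwise independent sets
$S_1,\dots,S_m$ of measure $p$. Define ucp maps $\theta_i:C(\mathbb T)\to\M$ by
\[
\theta_i(f)=\sum_t\Big(\frac1p\int_{S_t}f\Big)P_{i,t}.
\]
The map $\theta_i$ describes performing the $i$th measurement and, on outcome $t$,
reporting a uniformly random point $z\in S_t$. The list $\{t':z\in S_{t'}\}$ then
contains the outcome, and contains any other index with probability $p$.

Let $\F_k$ be the free group on $g_1,\dots,g_k$, with word length $|\cdot|$. Let
$\lambda$ be its left regular representation and $C^*_r(\F_k)$ the C$^*$-algebra
that $\lambda$ generates. The next lemma combines the $k$ maps into one. A
square-summability argument of the same kind is used in \cite{LLP}.

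\begin{lem}\label{lem:theta}
There is a ucp map $\theta:C^*_r(\F_k)\to\M$ such that
$\theta\big(f(\lambda(g_i))\big)=\theta_i(f)$ for all $i$ and all
$f\in C(\mathbb T)$.
\end{lem}

\begin{proof}
Let $\Gamma_d$ be the set of elements $g=g_{i_1}^{n_1}\cdots g_{i_d}^{n_d}$ with all
$n_r\ne0$ and $i_r\ne i_{r+1}$. Put $\theta(e)=\one$ and
\[
\theta(g)=\theta_{i_1}(z^{n_1})\cdots\theta_{i_d}(z^{n_d}).
\]
A free product of unital operator-valued positive definite functions, defined in
this way, is positive definite \cite{Boz,Boca}. So $\theta$ extends to a ucp map
from the full group algebra $C^*(\F_k)$ to $\M$.

By Parseval's identity and the independence of the sets $S_t$,
\[
\sum_{n\ne0}\theta_i(z^n)\otimes\overline{\theta_i(z^n)}
=\sum_{t,t'}\Big(\frac{|S_t\cap S_{t'}|}{p^2}-1\Big)P_{i,t}\otimes\bar P_{i,t'}
=(p^{-1}-1)\Pi_i ,
\]
and the series converges absolutely. Consequently
\[
\sum_{g\in\Gamma_d}\theta(g)\otimes\overline{\theta(g)}
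=(p^{-1}-1)^d\sum_{i_r\ne i_{r+1}}\Pi_{i_1}\cdots\Pi_{i_d}.
\]
Since the $\Pi_i$ are projections, each product on the right has norm at most
$\gamma^{d-1}$. The whole expression has norm at most
$(k/p)^d\gamma^{d-1}=2^{1-d}k/p$. Evaluating at $\xi\otimes\bar\xi$ and summing over
$d$, we find that $\sum_g|\langle\xi,\theta(g)\xi\rangle|^2<\infty$ for every vector
$\xi$.

By Godement's theorem \cite[13.8.6]{Dix}, a square-summable positive definite
function is a coefficient of $\lambda$. Hence $\langle\xi,\theta(x)\xi\rangle=0$ for
all $\xi$ whenever $x$ lies in the kernel of $C^*(\F_k)\to C^*_r(\F_k)$. So $\theta$
vanishes on this ideal and descends to the quotient.
\end{proof}

\subsection{Passing to a finite environment}

We now imitate the free environment by matrices. The formula in the next proof
adapts the description, by geodesic rays, of Haagerup's multipliers $s^{|w|}$ on a
tree \cite{Haa79,Oza}. The lemma is also related to the approximation of preduals
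by trace classes in \cite{EJR}.

\begin{lem}\label{lem:tree}
For every finite set $F\subset\F_k$ and every $\eps>0$ there are an integer $L$ and
a number $\zeta>0$ with the following property. Let $w\mapsto U_w\in M_K$ be a
unitary representation of $\F_k$ such that
\begin{equation}\label{eq:free}
|\tr U_w|\le\zeta\qquad\text{for }0<|w|\le2L .
\end{equation}
Then there are a linear map $T_0:M_K\to C^*_r(\F_k)$ and a ucp map
$\Psi_0:M_K\to\B(\ell^2(\F_k))$ satisfying
\[
\|\Psi_0-T_0\|_\cb\le\eps,\qquad
\|T_0(U_g)-\lambda(g)\|\le\eps\quad(g\in F).
\]
\end{lem}

\begin{proof}
We may assume $e\in F$. Regard $\F_k$ as a tree with distance $|gh^{-1}|$, and fix an
end of the tree. Let $g^{(j)}$ be the vertex reached from $g$ by $j$ steps towards
that end. Give $M_K$ the inner product $\tr(x^\dagger y)$, and let $B\in M_K$ act on
this Hilbert space by left multiplication. For $0\le j\le L$ define
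\[
V_j:\ell^2(\F_k)\to M_K\otimes\ell^2(\F_k),\qquad
V_j\ket g=U_{g(g^{(j)})^{-1}}\otimes\ket{g^{(j)}} .
\]
Cyclicity of the trace gives
\begin{equation}\label{eq:kernel}
\bra gV_j^\dagger(B\otimes\one)V_l\ket h=
\begin{cases}\tr(U_{gh^{-1}}^\dagger B)&\text{if }g^{(j)}=h^{(l)},\\
0&\text{otherwise.}\end{cases}
\end{equation}
In particular $V_j^\dagger V_j$ is block diagonal. Its blocks have size at most
$(2k)^j$, diagonal entries $1$, and other entries of modulus at most $\zeta$. Hence
$\|V_j\|^2\le2$ if $\zeta\le(2k)^{-L}$.

The rays from $g$ and $h$ first meet after $j_0$ and $l_0$ steps, where
$j_0+l_0=|gh^{-1}|$. The solutions of $g^{(j)}=h^{(l)}$ are exactly the pairs
$(j_0+r,l_0+r)$ with $r\ge0$. So Eq.~\eqref{eq:kernel} yields, for $d\le L$,
\[
\sum_{j+l=d}V_j^\dagger(B\otimes\one)V_l
=\sum_{\substack{|w|\le d\\ |w|\equiv d\ (\mathrm{mod}\ 2)}}
\tr(U_w^\dagger B)\,\lambda(w).
\]
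For $0<s<1$ define
\begin{align*}
\Psi_1(B)&=(1-s^2)\sum_{j,l\le L}s^{j+l}\,V_j^\dagger(B\otimes\one)V_l,\\
T_0(B)&=(1-s^2)\sum_{j+l\le L}s^{j+l}\,V_j^\dagger(B\otimes\one)V_l .
\end{align*}
The map $\Psi_1$ is completely positive, being a multiple of the compression by
$\sum_js^jV_j$, and
\[
\|\Psi_1-T_0\|_\cb\le2\sum_{d>L}(d+1)s^d .
\]
On the other hand, summing a geometric series gives
\[
T_0(B)=\sum_{|w|\le L}\phi(w)\tr(U_w^\dagger B)\lambda(w),\qquad
0\le s^{|w|}-\phi(w)\le s^{L+1}.
\]
Thus $T_0$ takes values in $C^*_r(\F_k)$. For $|g|\le L$, Eq.~\eqref{eq:free} shows
that $\|T_0(U_g)-\phi(g)\lambda(g)\|\le\zeta\,\#\{w:|w|\le L\}$.

Given $\eps'>0$, choose first $s$ close to $1$, then $L$ large, and then $\zeta$
small. This makes $\|\Psi_1-T_0\|_\cb$ and all the numbers
$\|T_0(U_g)-\lambda(g)\|$, $g\in F$, at most $\eps'$. In particular
$\|\Psi_1(\one)-\one\|\le2\eps'$. For $\eps'$ small enough in terms of $\eps$, the
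ucp map $\Psi_0=\Psi_1(\one)^{-1/2}\Psi_1(\cdot)\Psi_1(\one)^{-1/2}$ has the required
property.
\end{proof}

\subsection{What a finite environment cannot do}

Choose trigonometric polynomials $f_1,\dots,f_m$ with
\begin{equation}\label{eq:ft}
0\le f_t\le1,\qquad\int_{\mathbb T}f_t=p,\qquad\frac1p\int_{S_t}f_t\ge1-p .
\end{equation}
Fej\'er means of the indicator functions of the sets $S_t$, of high enough order,
have these properties. The effect $f_t(U_{g_i})$ tests whether $t$ is on the $i$th
list.

We need an inequality of Haagerup and Thorbj{\o}rnsen \cite{HT}; see also
\cite{Buch}. An $\ell\times\ell$ \emph{Ginibre matrix} has independent centred
complex Gaussian entries of variance $1/\ell$. Let $G_r$ be finitely many
independent such matrices. If $\|\sum_rc_r^\dagger c_r\|$ and
$\|\sum_rc_rc_r^\dagger\|$ are at most $p$, then $S=\sum_rc_r\otimes G_r$ satisfies
\begin{equation}\label{eq:wick}
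\big\|\mathbb E\,(\id\otimes\tr)\big((S^\dagger S)^n\big)\big\|
\le p^n\,\mathbb E\tr\big((G_1^\dagger G_1)^n\big).
\end{equation}
We recall the proof, which works for arbitrary bounded coefficients. Wick's
formula writes the operator on the left as a combination of the sums
\[
\sum_{r_1,\dots,r_n}c_{r_1}^\dagger c_{r_{\pi(1)}}\cdots
c_{r_n}^\dagger c_{r_{\pi(n)}},
\]
over permutations $\pi$. The weights are positive and add up to the Gaussian moment
on the right. Read such a sum from right to left. The first occurrence of an index
is a column operator that creates a tensor factor recording the index. The second
is a row operator that removes this factor. The sum is therefore a product of $2n$
operators, each of norm at most $\sqrt p$.

\begin{lem}\label{lem:random}
There is an absolute constant $C_1$ with the following property. For all $L$ and
$\zeta>0$ there is a unitary representation $U$ of $\F_k$, in some $M_K$, that
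satisfies Eq.~\eqref{eq:free} and for which every ucp map $\Phi:M_K\to\M$ obeys
\begin{equation}\label{eq:score}
\frac1k\sum_{i,t}\tau\big(P_{i,t}\,\Phi(f_t(U_{g_i}))\big)
\le\sigma:=\Big(\frac1k+C_1\sqrt p\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Fix an integer $K_0$ larger than $2L$ and than the degrees of the $f_t$. Let
$D\in M_{K_0}$ be the diagonal matrix of all $K_0$th roots of unity. For $K=K_0\ell$
put
\[
U_{g_i}=W_i(D\otimes\one_\ell)W_i^\dagger ,
\]
where the $W_i\in M_K$ are independent Haar distributed unitaries. By asymptotic
freeness \cite{Voi}, the $U_{g_i}$ converge in joint moments, in probability, to
free copies of $D$ as $\ell\to\infty$. Since $\tr D^n=0$ for $0<|n|\le2L$,
Eq.~\eqref{eq:free} holds with probability tending to one.

We work in $M_K\otimes\M^\op$, with the trace $\tr\otimes\tau$ and its $L^r$ norms
$\|\cdot\|_r$. Consider the effects
\[
a_i=\sum_tf_t(D)\otimes P_{i,t}\in M_{K_0}\otimes\M^\op,\qquad
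q_i=\sum_tf_t(U_{g_i})\otimes P_{i,t}.
\]
Omitting identity factors, we have $q_i=W_ia_iW_i^\dagger$. Also
$(\tr\otimes\id)(a_i)=p\one$, by Eq.~\eqref{eq:ft} and the choice of $K_0$. For
$i\ne j$, $\|q_iq_j\|_{2\ell}=\|a_iWa_j\|_{2\ell}$, where $W=W_i^\dagger W_j$ is Haar
distributed.

A $K\times K$ Ginibre matrix has the polar decomposition $G=W|G|$, with $W$ Haar
distributed and independent of $|G|$. We have $\mathbb E|G|=c\one$, where
$c\ge2^{-1/2}$ by H\"older's inequality and the values $\mathbb E\tr|G|^2=1$,
$\mathbb E\tr|G|^4=2$. Jensen's inequality gives
\[
\mathbb E\|a_iWa_j\|_{2\ell}^{2\ell}\le2^\ell\,\mathbb E\|a_iGa_j\|_{2\ell}^{2\ell}.
\]
Cutting $G$ into blocks, we write $a_iGa_j=\sum_{x,y}c_{xy}\otimes G_{xy}$. Here the
$G_{xy}$ are independent $\ell\times\ell$ Ginibre matrices and
$c_{xy}=K_0^{-1/2}a_i(\ket x\bra y\otimes\one)a_j$. Then
\[
\sum_{x,y}c_{xy}c_{xy}^\dagger
=a_i\big(\one\otimes(\tr\otimes\id)(a_j^2)\big)a_i\le p\one ,
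\]
and likewise $\sum c_{xy}^\dagger c_{xy}\le p\one$. The standard tail bound for the
norm of a Gaussian matrix \cite{DS} gives
$\mathbb E\|G_{xy}\|^{2\ell}\le C_0^{2\ell}$, with $C_0$ an absolute constant. By
Eq.~\eqref{eq:wick} with $n=\ell$,
\[
\mathbb E\|q_iq_j\|_{2\ell}^{2\ell}\le(2C_0^2p)^\ell .
\]
By Markov's inequality, $\|q_iq_j\|_{2\ell}\le2C_0\sqrt p$ except with probability
$2^{-\ell}$. For large $\ell$ we can therefore fix a realization in which this
bound holds for all $i\neq j$, Eq.~\eqref{eq:free} holds, and $K^{1/\ell}\le2$.

Now let $\Phi:M_K\to\M$ be any ucp map. The formula
$\omega(B\otimes y)=\tau(\Phi(B)y)$ defines a state on $M_K\otimes\M^\op$, and its
restriction to $\M^\op$ is $\tau$. For $X\ge0$, averaging over the $K^2$ Weyl
unitaries of $M_K$ shows that $X\le K^2\,\one\otimes(\tr\otimes\id)(X)$. Hence
$\omega\le K^2\tr\otimes\tau$, and for $i\ne j$,
\[
|\omega(q_iq_j)|\le\omega\big(|q_iq_j|^{2\ell}\big)^{1/(2\ell)}
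\le K^{1/\ell}\|q_iq_j\|_{2\ell}\le4C_0\sqrt p .
\]
The left side of Eq.~\eqref{eq:score} is $\omega(Q)$ with $Q=k^{-1}\sum_iq_i$. Since
$\omega(Q)^2\le\omega(Q^2)\le k^{-1}+4C_0\sqrt p$, we may take $C_1=4C_0$.
\end{proof}

The proof uses high moments of $q_iq_j$ and never its operator norm. For this
reason it needs no exactness or approximation property of $\M$.

\subsection{Construction of the channel}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The commutant $\N=\A'$ is noninjective. Given $\eta$, choose $k$ and $p$ so that
$2p+2\sigma\le\eta^2/8$, with $\sigma$ as in Eq.~\eqref{eq:score}. Fix $m$, $\M$,
$P_{i,t}$, $\theta$ and $f_t$ as above. None of these depends on $\eps$.
Amplifying the retraction of Lemma~\ref{lem:meas}, we obtain ucp maps
\[
\alpha:\M\to M_m(\N)=(\A\otimes\one)',\qquad\beta:M_m(\N)\to\M,\qquad
\beta\circ\alpha=\id .
\]
By Arveson's extension theorem, $\alpha\circ\theta$ extends to a ucp map
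$\Theta:\B(\ell^2(\F_k))\to\B(\Hil\otimes\mathbb C^m)$.

Let $b$ bound the $\ell^1$ norms of the Fourier coefficients of the polynomials
$2f_t-1$. Decreasing $\eps$ if necessary, assume $(1+b)\eps\le\eta^2/8$. Let $F$
consist of the elements $g_i^n$ with $|n|$ at most the largest degree of the $f_t$.
Take $L$ and $\zeta$ from Lemma~\ref{lem:tree}, then $U$ from
Lemma~\ref{lem:random}, and then the corresponding maps $\Psi_0$ and $T_0$. Define
\[
\Psi=\Theta\circ\Psi_0,\qquad T=\alpha\circ\theta\circ T_0=\Theta\circ T_0 .
\]
Let $\chan$ be a channel with $K$ elements whose complementary map is $\Psi$. The
map $T$ takes values in $(\A\otimes\one)'$, and $\|\Psi-T\|_\cb\le\eps$. Hence
$\nu\le\eps$.

For a linear map $S:M_K\to\M$ put
\[
J(S)=\frac1k\sum_{i,t}\re\tau\big(P_{i,t}\,S(2f_t(U_{g_i})-\one)\big).
\]
Since $\|2f_t(U_{g_i})-\one\|\le1$ and $\sum_t\tau(P_{i,t})=1$, we have
$|J(S)|\le\|S\|$. The operator $\theta\circ T_0(2f_t(U_{g_i})-\one)$ is within
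$b\eps$ of $\theta_i(2f_t-1)$. By Eq.~\eqref{eq:ft},
\[
J(\beta\circ T)=J(\theta\circ T_0)\ge1-2p-b\eps .
\]
If $\Phi:M_K\to(\A\otimes\one)'$ is ucp, Lemma~\ref{lem:random} gives
$J(\beta\circ\Phi)\le2\sigma-1$. Therefore
\[
\|\Psi-\Phi\|_\cb\ge\|T-\Phi\|-\eps\ge2-2p-2\sigma-(1+b)\eps\ge2-\eta^2/4 .
\]
Thus $\mu\ge2-\eta^2/4$. By Theorem~\ref{thm:priv},
\[
(2-\delta)^2\le4-\mu^2\le4(2-\mu)\le\eta^2 .
\]

Finally, if $\A'$ is properly infinite, it contains $m$ isometries with orthogonal
ranges adding up to $\Hil$. They give a unitary from $\Hil\otimes\mathbb C^m$ to
$\Hil$ that carries $A\otimes\one$ to $A$, so no gauge subsystem is needed.
\end{proof}

For any commutant, the gauge subsystem can be dropped if we ask only for an error
bounded away from zero.

\begin{cor}\label{cor:equiv}
For a von Neumann algebra $\A$ on a separable space $\Hil$, and channels with input
space $\Hil$, the following are equivalent.
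\begin{enumerate}
\item[(a)] $\A$ is hyperfinite.
\item[(b)] $\delta\le4\kappa$ for every channel.
\item[(c)] $\delta\le16\sqrt{\delta_\sharp}$ for every channel.
\item[(d)] For every sequence of channels with finitely many elements,
$\nu\to0$ implies $\delta\to0$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main}(i) shows that (a) implies (b) and (c). Each of these implies
(d), because $\delta_\sharp\le4\kappa\le8\nu$.

Suppose that $\A$ is not hyperfinite, and apply Theorem~\ref{thm:main}(ii) with
$\eta=1$. For a fixed $m$ and every $\eps>0$, we get a channel with complementary
map $\Psi:M_K\to\B(\Hil)\otimes M_m$ and $\nu\le\eps$. By Theorem~\ref{thm:priv} it
has $\mu\ge1/4$. Let $\Omega\in\mathbb C^m\otimes\mathbb C^m$ be the standard
maximally entangled unit vector. For $S:M_K\to\B(\Hil)\otimes M_m$, let
$S^\flat:M_K\otimes M_m\to\B(\Hil)$ be the compression of $S\otimes\id$ by $\Omega$:
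\[
S^\flat(B\otimes\ket x\bra y)=\tfrac1mS(B)_{xy}.
\]
This operation preserves ucp maps and does not increase the completely bounded
norm. It sends maps into $M_m(\A')$ to maps into $\A'$. So $\Psi^\flat$ is the
complementary map of a channel $\chan^\flat$ on $\Hil$ with
$\nu(\A,\chan^\flat)\le\eps$.

The inverse operation is
$S(B)=(S^\flat\otimes\id)(B\otimes m^2\ket\Omega\bra\Omega)$. Apply it to a ucp map
into $\A'$ at distance $r/m^2$ from $\Psi^\flat$. The result is a completely
positive map $\Phi$ into $M_m(\A')$ with $\|\Phi-\Psi\|_\cb\le r$. Then
\[
B\mapsto\frac{\Phi(B)}{1+r}+\tr(B)\Big(\one-\frac{\Phi(\one)}{1+r}\Big)
\]
is ucp, takes values in $M_m(\A')$, and is within $4r$ of $\Psi$. Hence $r\ge1/16$,
so $\mu(\A,\chan^\flat)\ge1/(16m^2)$. By Theorem~\ref{thm:priv},
$\delta(\A,\chan^\flat)\ge1/(1024m^4)$ for every $\eps$, and (d) fails.
\end{proof}

\section{Type I Example: The Exponents Are Optimal}

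Let $\A=M_2$ act on $\mathbb C^2$. The channel that erases the qubit with
probability $t$ has an element $\sqrt{1-t}\,I$, where $I$ embeds $\mathbb C^2$ in
$\mathbb C^2\oplus\mathbb C\ket*$, and two elements $\sqrt t\,\ket*\bra a$. Its
complementary map is a scalar-valued map plus $t$ times a compression, so
$\kappa\le2t$. For any correction, choose $A$ of norm one with
$\bra*\R^*(A)\ket*=0$. Then $\|\chan^*(\R^*(A))\|\le1-t$, so $\delta\ge t$.

The dephasing channel has elements $\sqrt{1-t}\,\one$ and $\sqrt t\,Z$, where $X$ and
$Z$ denote Pauli matrices. Applying no correction gives $\delta\le2t$. Since
$\Psi(X)=2\sqrt{t(1-t)}\,Z$, we have $\kappa\ge4\sqrt{t(1-t)}$.

Letting $t\to0$ in these two examples shows that neither exponent in
Proposition~\ref{prop:hyp} can be improved.

\section{Type II Example: Free Group Factors}

The type II code in \cite{BKK} is generated by an irrational rotation algebra. It
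is hyperfinite, so Theorem~\ref{thm:main}(i) applies to it. Free group factors
behave in the opposite way, and for them the channel can be written down without
random matrices or a gauge subsystem.

Let $\A$ be generated by the right regular representation
$\varrho(g)\ket h=\ket{hg^{-1}}$ on $\ell^2(\F_2)$, so that $\A'=\lambda(\F_2)''$.
Since $\F_2$ is residually finite, it has a finite quotient in which no word with
$0<|w|\le2L$ is trivial. The regular representation $U$ of this quotient satisfies
Eq.~\eqref{eq:free} with all traces zero. Apply Lemma~\ref{lem:tree} with
$F=\{g_1,g_2\}$, and let $\chan$ have complementary map $\Psi_0$. Then $\nu\le\eps$
and
\[
\frac12\sum_{i=1}^2\re\bra e\Psi_0(U_{g_i})\varrho(g_i)\ket e\ge1-2\eps .
\]
If $\Phi:M_K\to\A'$ is ucp, then so is $B\otimes A\mapsto\Phi(B)A$ on
$M_K\otimes\A$. The same expression, with $\Phi$ in place of $\Psi_0$, is therefore
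at most
\[
\frac14\Big\|\sum_{i=1}^2\big(U_{g_i}\otimes\varrho(g_i)
+U_{g_i}^\dagger\otimes\varrho(g_i)^\dagger\big)\Big\|=\frac{\sqrt3}2 ,
\]
by Fell's absorption principle and Kesten's formula for the norm. Hence
$\mu\ge1/8$ and $\delta\ge1/256$ for all sufficiently small $\eps$. Every sharp
observable in this factor can be corrected with error at most $8\eps$, but no one
channel corrects the whole factor with error below $1/256$.

\section{Outlook}

Three questions remain. First, when the commutant is finite, our proof needs a
gauge subsystem to bring the error close to $2$. Without one,
Corollary~\ref{cor:equiv} gives only a positive lower bound that depends on the
algebra. We do not know whether the gauge subsystem is necessary.

Second, the number of channel elements in our construction grows as $\eps\to0$. It
would be useful to know the optimal rate, since it determines how large an
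environment must be before the commutator test becomes misleading.

Third, all errors here are uniform over input states and reference systems. The
asymptotic codes of \cite{FL,CK} use weaker, state-dependent approximations. The
role of hyperfiniteness in that setting is not decided by our results.

\end{document}
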